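\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title{A short counting proof of a lower bound in Gromov's method of selecting heavily covered points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al', Mach and Sereni used flag algebras to show that the function
$\varphi_2$ in Gromov's method of selecting heavily covered points satisfies
$\varphi_2(\alpha)\ge\frac34\alpha(3-\sqrt{8\alpha+1})$ for $\alpha\in[0,2/9]$.
We give a short proof that counts triples of vertices and estimates one cut for
each vertex. The resulting bound is strictly stronger for $0<\alpha<2/9$.
As a consequence, their lower bound $0.07480$ on the constant $c_3$ in
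B\'ar\'any's theorem increases to $0.07586$.
\end{abstract}

\section{Introduction}
\label{sect-intro}
This note concerns an inequality about graphs that comes from a question in
discrete geometry. Boros and F\"uredi~\cite{BoFu84} (in the plane) and
B\'ar\'any~\cite{Bar82} (in every dimension) showed that a positive proportion
of the simplices spanned by $n$ points in general position in $\RR^d$ have a
common point. Let $c_d$ be the largest constant for which
$(c_d-o(1))\binom{n}{d+1}$ such simplices can always be found. It is known that
$c_2=2/9$, and a construction of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN10}
gives $c_3\le0.09375$.

Gromov~\cite{Gro10a} bounded $c_d$ from below in terms of the following
quantities. Let $E$ be a family of $d$-element subsets of an $n$-element set,
and write $\norm{E}=|E|/\binom nd$. The \emph{coboundary} $\delta E$ consists of
the $(d+1)$-element sets that include an odd number of members of $E$. Call $E$
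\emph{minimal} if no smaller family has the same coboundary, and set
\[
\varphi_d(\alpha)=\liminf_{n\to\infty}\,\min\bigl\{\norm{\delta E}:
\text{$E$ is minimal and $\norm{E}\ge\alpha$}\bigr\}.
\]
\begin{theorem}[Gromov~\cite{Gro10a}, see also~\cite{MaWa14}]\label{thm:gromov}
For every $d\ge1$,
\[
c_d\ge\varphi_d\Bigl(\tfrac12\varphi_{d-1}\bigl(\tfrac13\varphi_{d-2}
(\cdots\tfrac1d\varphi_1(\tfrac1{d+1})\cdots)\bigr)\Bigr).
\]
\end{theorem}
Here $\varphi_1(\alpha)=2\alpha(1-\alpha)$. The basic estimate
$\varphi_d(\alpha)\ge\alpha$ is due to Linial, Meshulam and
Wallach~\cite{LiMe06,MeWa09} and, independently, to Gromov. Matou\v{s}ek and
Wagner~\cite{MaWa14} improved it for $d\in\{2,3\}$ and small $\alpha$.
Kr\'al', Mach and Sereni then obtained the next result.
\begin{theorem}[Kr\'al', Mach and Sereni~\cite{KMS12}]\label{thm:kms}
If $0\le\alpha\le2/9$, then
\[\varphi_2(\alpha)\ge\frac34\alpha\bigl(3-\sqrt{8\alpha+1}\bigr).\]
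\end{theorem}
Their proof, the only one we are aware of, is carried out in Razborov's flag
algebras~\cite{Raz07}. It combines five relations among the limit densities of
the eleven graphs on four vertices, with multipliers that are algebraic
functions of the edge density. We give a direct count in a finite graph, which
involves only triples of vertices and relies on no earlier result. The count
yields a little more than Theorem~\ref{thm:kms}.
\begin{theorem}\label{thm:main}
If $0\le\alpha\le2/9$, then
\[
\varphi_2(\alpha)\ge\frac{6\alpha(1-2\alpha)}{3+\sqrt{1-4\alpha}}
\ge\frac34\alpha\bigl(3-\sqrt{8\alpha+1}\bigr).
\]
The second inequality is strict for $0<\alpha<2/9$.
\end{theorem}
Theorems~\ref{thm:gromov} and~\ref{thm:main}, with the basic estimate for
$\varphi_3$, give
\[c_3\ge\frac12\varphi_2\Bigl(\frac18\Bigr)\ge\frac{9}{16(6+\sqrt2)}>0.07586.\]
The corresponding value in~\cite{KMS12} is $0.07433$, which is raised there to
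$0.07480$ by means of the pagodas of~\cite{MaWa14}.

For $d=2$, we regard $E$ as the edge set of a graph. Then $\delta E$ is the set
of \emph{odd triples}, those spanning one or three edges. The \emph{cut} given
by a set $A$ of vertices consists of the pairs with exactly one vertex in $A$.
Every triple includes zero or two pairs of a cut, so exchanging the edges and
the non-edges of a cut does not change $\delta E$. Hence, if $E$ is minimal,
then at most half of the pairs in any cut are edges. Graphs with this property
are called \emph{Seidel-minimal}.

Section~\ref{sect-cuts} expresses the number of odd triples through the cuts
given by neighborhoods. Section~\ref{sect-first} recovers the basic estimate
from this, and Section~\ref{sect-second} contains the proof of
Theorem~\ref{thm:main}. Neighborhood cuts are the usual tool for the basic
estimate, see~\cite[Section~2.1]{KMS12}, and the bound $n/2$ on the degrees
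appears in~\cite{MaWa14}. The new step is inequality~\eqref{eq:key}, which
combines these with the fact that a cut has no more edges than the whole graph.
Vertex-by-vertex estimates in a similar spirit are used to bound sums of squares
of degrees, for instance by Das~\cite{Das04}.

\section{Neighborhood cuts}
\label{sect-cuts}
From now on, $G$ is a Seidel-minimal graph with $n$ vertices, $m$ edges and $t$
odd triples, and $\beta=2m/n^2$. For a vertex $v$ with neighborhood $N(v)$ and
degree $d_v$, let $x_v$ be the number of edges in the cut given by $N(v)$.
Note that $v\notin N(v)$, so all edges at $v$ lie in this cut. We have
\begin{equation}\label{eq:facts}
x_v\le m,\qquad x_v\le\tfrac12d_v(n-d_v)\qquad\text{and}\qquad d_v\le\tfrac12n.
\end{equation}
The first inequality is trivial, and the other two follow from Seidel minimality
for the cuts given by $N(v)$ and by $\{v\}$.

Let $t_1$ and $t_3$ be the numbers of triples spanning exactly one edge and
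three edges, so that $t=t_1+t_3$. The non-edges in the cut given by $N(v)$
correspond, by adding $v$, to the one-edge triples in which $v$ is an end of the
edge. The edges outside this cut have neither end or both ends in $N(v)$. They
correspond to the one-edge triples in which $v$ is the isolated vertex and to
the triangles containing $v$. Therefore
\begin{equation}\label{eq:count}
2t_1=\sum_v\bigl(d_v(n-d_v)-x_v\bigr)\qquad\text{and}\qquad
t_1+3t_3=\sum_v(m-x_v).
\end{equation}
Add these identities with weights $1-s$ and $s$, where $s\in[0,1/2]$. The left
side becomes $(2-s)t_1+3st_3$. Since $3s\le2-s$, we obtain
\begin{equation}\label{eq:mix}
(2-s)t\ge smn+\sum_v\bigl((1-s)d_v(n-d_v)-x_v\bigr).
\end{equation}

\section{First bound}
\label{sect-first}
The choice $s=1/2$ gives the basic estimate, which will take care of the graphs
with $\beta\ge2/9$.
\begin{theorem}\label{thm:first}
The graph $G$ satisfies $6t/n^3\ge\beta$.
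\end{theorem}
\begin{proof}
For $s=1/2$, every term of the sum in~\eqref{eq:mix} is non-negative
by~\eqref{eq:facts}. Thus $3t\ge mn$.
\end{proof}

\section{Improved bound}
\label{sect-second}
For sparser graphs, we choose $s$ so that the two bounds on $x_v$
in~\eqref{eq:facts} coincide when $d_v=sn$. Define
\[g(z)=\frac{6z(1-2z)}{3+\sqrt{1-4z}}\qquad\text{for $z\in[0,1/4]$.}\]
\begin{theorem}\label{thm:second}
If $\beta\le1/4$, then $6t/n^3\ge g(\beta)$.
\end{theorem}
\begin{proof}
Let $s\in[0,1/2]$ satisfy $s(1-s)=\beta$. We claim that for every vertex $v$,
\begin{equation}\label{eq:key}
x_v\le(1-s)\,d_v\bigl(\tfrac12n+sn-d_v\bigr).
\end{equation}
Indeed, as $m=\frac12s(1-s)n^2$, the right side of~\eqref{eq:key} is equal to
each of
\[
m+(1-s)(d_v-sn)\bigl(\tfrac12n-d_v\bigr)
\quad\text{and}\quad
\tfrac12d_v(n-d_v)+\bigl(\tfrac12-s\bigr)d_v(sn-d_v).
\]
By~\eqref{eq:facts}, the first expression is at least $x_v$ if $d_v\ge sn$, and
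the second is at least $x_v$ if $d_v\le sn$.

By~\eqref{eq:key}, the term of $v$ in~\eqref{eq:mix} is at least
$(1-s)(\frac12-s)nd_v$. The degrees sum to $2m$, so
\[(2-s)t\ge smn+(1-s)(1-2s)mn=(1-2\beta)mn.\]
This is the assertion, because $mn=\frac12\beta n^3$ and
$2-s=\frac12(3+\sqrt{1-4\beta})$.
\end{proof}

It remains to let $n$ tend to infinity and to compare the two functions.
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $g$ is increasing, since its numerator increases and its
denominator decreases, and $g(2/9)=2/9$. Hence Theorems~\ref{thm:first}
and~\ref{thm:second} give $6t/n^3\ge g(\min\{\beta,2/9\})$. If $\alpha\le2/9$
and $m\ge\alpha\binom n2$, then $\min\{\beta,2/9\}\ge\alpha(1-1/n)$, and so
\[t\Big/\binom n3\ge\frac{6t}{n^3}\ge g\bigl(\alpha(1-1/n)\bigr).\]
As $g$ is continuous, it follows that $\varphi_2(\alpha)\ge g(\alpha)$.

For the second inequality, write $\alpha=s(1-s)$ with $s\in[0,1/3]$. Then
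\[
g(\alpha)=\frac{3\alpha(1-2\alpha)}{2-s}=\frac34\alpha(3-r),
\qquad\text{where}\quad r=\frac{2+5s-8s^2}{2-s}.
\]
Since $2-s$ is the arithmetic mean of $3-4s$ and $1+2s$,
\[
(r-1)(r+1)=\frac{2s(3-4s)}{2-s}\cdot\frac{4(1-s)(1+2s)}{2-s}
=8\alpha\cdot\frac{(3-4s)(1+2s)}{(2-s)^2}\le8\alpha.
\]
Thus $r\le\sqrt{8\alpha+1}$. Equality requires $s=0$ or $s=1/3$, that is,
$\alpha=0$ or $\alpha=2/9$.
\end{proof}

\section{Conclusion}
For $\alpha\le2/9$, an example in~\cite{MaWa14} shows that
$\varphi_2(\alpha)\le\frac34\alpha(1+\sqrt{1-4\alpha})$, and Matou\v{s}ek and
Wagner conjecture that the example is optimal. Theorem~\ref{thm:main} does not
settle this. At $\alpha=1/12$, Theorem~\ref{thm:kms} gives $0.10681$,
Theorem~\ref{thm:main} gives $0.10917$, and the conjectured value is $0.11353$.
The lower bound $0.11099$, which is better than ours at this point, is announced
without proof in~\cite{KMS12}.

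The gap in our argument comes from vertices of large degree. Suppose that
$\beta=s(1-s)$ with $s\le1/3$ and that all degrees are at most $\frac12(1-s)n$.
The same two cases as in the proof of~\eqref{eq:key} then give
$x_v\le d_v\bigl(\frac12(1+s)n-d_v\bigr)$, and the first identity
in~\eqref{eq:count} yields $2t\ge(1-s)mn$. This is the conjectured inequality
$6t/n^3\ge\frac34\beta(1+\sqrt{1-4\beta})$. We do not know how to remove the
assumption on the degrees.

\begin{thebibliography}{10}

\bibitem{Bar82}
I.~B\'ar\'any, A generalization of Carath\'eodory's theorem,
\emph{Discrete Math.} 40 (1982), 141--152.

\bibitem{BoFu84}
E.~Boros and Z.~F\"uredi, The number of triangles covering the center of an
$n$-set, \emph{Geom. Dedicata} 17 (1984), 69--77.

\bibitem{BMN10}
B.~Bukh, J.~Matou\v{s}ek and G.~Nivasch, Stabbing simplices by points and flats,
\emph{Discrete Comput. Geom.} 43 (2010), 321--338.

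\bibitem{Das04}
K.~Ch.~Das, Maximizing the sum of the squares of the degrees of a graph,
\emph{Discrete Math.} 285 (2004), 57--66.

\bibitem{Gro10a}
M.~Gromov, Singularities, expanders and topology of maps. Part 2: From
combinatorics to topology via algebraic isoperimetry,
\emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{KMS12}
D.~Kr\'al', L.~Mach and J.-S.~Sereni, A new lower bound based on Gromov's method
of selecting heavily covered points, \emph{Discrete Comput. Geom.} 48 (2012),
487--498; arXiv:1108.0297.

\bibitem{LiMe06}
N.~Linial and R.~Meshulam, Homological connectivity of random 2-complexes,
\emph{Combinatorica} 26 (2006), 475--487.

\bibitem{MaWa14}
J.~Matou\v{s}ek and U.~Wagner, On Gromov's method of selecting heavily covered
points, \emph{Discrete Comput. Geom.} 52 (2014), 1--33; arXiv:1102.3515.

\bibitem{MeWa09}
R.~Meshulam and N.~Wallach, Homological connectivity of random $k$-dimensional
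complexes, \emph{Random Structures Algorithms} 34 (2009), 408--417.

\bibitem{Raz07}
A.~A.~Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\end{thebibliography}
\end{document}
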